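\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{fact}{Fact}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{exmp}{Example}[section]
\renewcommand{\labelenumi}{(\arabic{enumi})}

\newcommand{\tr}{\mathrm{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathrel{\mathcal{R}}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\cf}[2]{\langle #1,#2\rangle}
\newcommand{\rto}[1]{\xrightarrow{#1}}
\newcommand{\Rto}[1]{\stackrel{#1}{\Longrightarrow}}
\newcommand{\ans}[2]{\stackrel{#2}{\rightsquigarrow}_{#1}}
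\newcommand{\nil}{\mathbf{nil}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\Stop}{\mathsf{Stop}}
\newcommand{\nd}[1]{\mathtt{#1}}
\newcommand{\ACK}{\textsc{Ackermann}}

\title{Decidability and complexity of bisimulations\\ for quantum processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bisimulation is the basic method for comparing a quantum protocol with its specification, but the known algorithms need a finite transition graph. A recursive quantum process has infinitely many states even when its control is finite, and it exchanges qubits with an environment whose quantum memory is unbounded. We settle the decision problem for the finite-control processes of qCCS, with quantum input, output and recursion. Strong open bisimilarity is decidable, and it is \ACK-complete. Strong probabilistic bisimilarity is $\Pi^0_1$-complete and weak open bisimilarity is $\Sigma^1_1$-complete; both are undecidable for processes with a single qubit. The last lower bound extends to distribution-based bisimilarity, and it excludes every complete effective proof system for these weak equivalences. The upper bounds come from a theorem that replaces the quantum environment by a real vector of bounded dimension which evolves linearly.
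\end{abstract}

\section{Introduction}

Quantum process algebras were introduced so that quantum protocols could be verified as classical ones are: one writes the protocol and its specification as processes and shows that the two are bisimilar. The first calculi were QPAlg \cite{JL04} and CQP \cite{GN05}. Feng, Duan, Ji and Ying \cite{FDJY07} then proposed qCCS, in which a process may receive a qubit entangled with the rest of the system, and defined strong and weak probabilistic bisimulations for it. They left recursion and full congruence for future work. A theory with both was given by Feng, Duan and Ying \cite{FDY12} and put in its present form by Deng and Feng \cite{DF12}. In the \emph{open} bisimulations of \cite{DF12}, the environment may apply any quantum operation to its own qubits before each step. Weak open bisimilarity coincides with reduction barbed congruence.

The other half of the programme is to check bisimilarity by an algorithm, and here progress has been confined to finite systems. Feng, Deng and Ying \cite{FDY14} gave a symbolic semantics and an algorithm for the \emph{ground} version of strong bisimilarity, in which the environment does nothing. It works on finite symbolic transition graphs, such as those of recursion-free processes. Qin, Deng and Du \cite{QDD20} and Wu, Yang and Long \cite{WYL24} check ground bisimilarities on finite transition systems. Feng and Ying \cite{FY15} introduced a coarser, distribution-based bisimilarity and outlined an algorithm for recursion-free configurations. Most recently, Ceragioli, Gadducci, Lomurno and Tedeschi \cite{CGLT26} studied a scheduled bisimilarity for a recursion-free calculus. They identify closure under the operations of the environment as the obstacle to deciding it, and prove decidability for a class of processes where that closure can be dropped. To our knowledge, neither decidability nor undecidability was known for the bisimilarities of recursive qCCS processes with finite control.

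There are two difficulties. First, a loop containing one gate of infinite order already visits infinitely many quantum states. Second, a process that keeps sending and receiving qubits becomes entangled with more and more of its environment, and the definition quantifies over all operations on that environment. Thus even a process with two qubits has no evident finite-dimensional state space.

We overcome both difficulties and determine the exact complexity of the three standard equivalences. These are strong open bisimilarity $\sim$, strong probabilistic bisimilarity $\sim_c$, and weak open bisimilarity $\approx$. The second is the open form of the relation of \cite{FDJY07}, in which a transition may be answered by a convex combination of transitions. We write $\approx_d$ for the distribution-based bisimilarity of \cite{FY15}. Finite-control processes, defined in Section 3, have finitely many classical values and no recursion through the static operators. Their use of quantum communication, measurement, choice and loops is unrestricted.

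\begin{thm}\label{thm:main}
For finite-control qCCS processes with algebraic matrix entries:
\begin{enumerate}
\item $\sim$ is decidable, and it is \ACK-complete.
\item $\sim_c$ is $\Pi^0_1$-complete. It is $\Pi^0_1$-hard for processes with one qubit.
\item $\approx$ is $\Sigma^1_1$-complete. It is $\Sigma^1_1$-hard for processes with one qubit. For processes with two qubits, every relation between $\approx$ and $\approx_d$ is $\Sigma^1_1$-hard.
\end{enumerate}
\end{thm}

The algorithm in (1) computes polynomial equations that describe \emph{all} pairs of initial states at which two given processes are bisimilar. Part (3) shows that Milner's complete axiomatisation of finite-state behaviours \cite{Mi89} has no quantum counterpart.

The main step is the elimination of the environment. Given two configurations, consider the pairs of observables, one on each side, which steer the environment in the same way. They form a linear space of bounded dimension. We prove that bisimilarity depends only on this space, and does so monotonically. It follows that the environment needs just one operation, namely to supply half of a fresh Bell pair at each input. The space is the kernel of a Gram matrix, and this matrix changes linearly along every transition. Matching two transitions is then a positive Boolean combination of polynomial equations, so the approximants of $\sim$ form a descending chain of algebraic sets, which must stabilise. Convex combinations bring in inequalities, and this is why $\sim_c$ is undecidable.

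Several ingredients are borrowed. Testing a quantum operation on half of a maximally entangled state goes back to Choi \cite{Ch75}, and it was extended to interactive networks without nondeterminism in \cite{CDP09}. Our use of chains of polynomial ideals, and of reset counter machines for the matching lower bound, follows the analysis of polynomial automata by Benedikt, Duff, Sharad and Worrell \cite{BDSW17}. The lower bounds also use the disjunction gadget found in \cite{CBW12}, and Jan\v{c}ar and Srba's technique of Defender's forcing together with their use of the recurrent Post correspondence problem \cite{JS08}. Threshold and reachability problems for quantum automata and quantum Markov decision processes are treated in \cite{BJKP05,LY14,YY18}.

\subsection{Overview of this paper}

Section 2 fixes notation and lists the results we quote. Section 3 recalls qCCS and its bisimulations. Section 4 eliminates the quantum environment. Sections 5 and 6 prove the upper and the lower bounds of Theorem \ref{thm:main}, respectively. Section 7 lists some problems that remain.

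\section{Preliminaries}

\subsection{Quantum systems}

See \cite{NC00} for background. We fix an enumerated, countably infinite set $qVar$ of quantum variables. For $V\subseteq qVar$, the Hilbert space $\h_V$ has as an orthonormal basis the maps $V\to\{0,1\}$ with finitely many ones. Thus $\h=\h_{qVar}=\h_V\otimes\h_{\overline V}$. A \emph{state} is a density operator on $\h$. For a nonzero positive trace-class operator $\rho$ we put $\hat\rho=\rho/\tr\rho$.

Completely positive maps are always given by Kraus operators, and $\cA^*$ is the dual of $\cA$. A \emph{super-operator} is a trace-preserving completely positive map. Operators and maps on $\h_V$ are identified with their trivial extensions to $\h$.

Let $S$ be finite. We write $\tr_S$ for the partial trace over $\h_S$, and $\mathcal P_S$ for the set of the $4^{|S|}$ tensor products of the Pauli matrices $I,X,Y,Z$ on $\h_S$. If $A$ and $\cA$ act on $\h_S$ and $\cE$ acts on $\h_{\overline S}$, then for every trace-class $\rho$,
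\begin{equation}\label{eq:dual}
\tr_S(A\,\cA(\rho))=\tr_S(\cA^*(A)\rho),\qquad \tr_S(A\,\cE(\rho))=\cE(\tr_S(A\rho)),
\end{equation}
\begin{equation}\label{eq:pauli}
\rho=2^{-|S|}\sum_{C\in\mathcal P_S}C\otimes\tr_S(C\rho).
\end{equation}
If $A$ and $\rho$ are Hermitian, so is $\tr_S(A\rho)$.

The one-qubit state with \emph{Bloch vector} $(x,y,z)$ is $(I+xX+yY+zZ)/2$.

\begin{lem}\label{lem:bloch}
If $\lambda,t\in\mathbb R^3$ and $\sum_i(|\lambda_i|+|t_i|)\le1$, then the map $(r_i)_i\mapsto(\lambda_ir_i+t_i)_i$ on Bloch vectors is a super-operator.
\end{lem}
\begin{proof}
It is a convex combination of the constant maps with values $0$ and $\pm e_i$, and of the maps $r\mapsto\pm r_ie_i$. The latter measure the $i$-th Pauli matrix and prepare an eigenstate with the same or the opposite eigenvalue.
\end{proof}

\subsection{Results from complexity theory}

Let $Ack$ be the Ackermann function. \ACK{} is the class of problems decidable in time $Ack(p(n))$ for some primitive recursive $p$. Such time bounds are closed under primitive recursive blow-ups, and completeness refers to primitive recursive reductions \cite{Sc16}. The existential theory of the reals, with real algebraic coefficients, is decidable in elementary time \cite{Re92}.

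A sequence $x_0,x_1,\dots$ in $\mathbb N^d$ is \emph{bad} if there are no $n<n'$ with $x_n\le x_{n'}$ componentwise.

\begin{fact}[\cite{FFSS11,Sc16}]\label{fact:dickson}
There is a primitive recursive $p$ such that every bad sequence in $\mathbb N^d$ with $\|x_n\|_\infty\le h^{n+1}$ for all $n$ has length at most $Ack(p(d+h))$.
\end{fact}

A \emph{reset machine} has finitely many control states, counters in $\mathbb N$ that are initially zero, and nondeterministic rules. Each rule changes the control state and increments, decrements or resets one counter. A decrement is blocked at zero.

\begin{fact}\label{fact:hard}
\begin{enumerate}
\item Reachability of a control state in a reset machine is \ACK-hard \cite{Sc10,Sc16}.
\item Non-halting of a deterministic two-counter machine, started with both counters zero, is $\Pi^0_1$-hard \cite{Mi67}.
\item The following recurrent Post correspondence problem is $\Sigma^1_1$-hard \cite{Ha86,JS08}. Given pairs $(u_1,v_1),\dots,(u_n,v_n)$ of nonempty words, is there an infinite sequence $i_1,i_2,\dots$ containing the index $1$ infinitely often with $u_{i_1}u_{i_2}\cdots=v_{i_1}v_{i_2}\cdots$?
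\end{enumerate}
\end{fact}
By block coding we may assume that the alphabet in (3) is $\{1,2\}$.

\section{Basic definitions of qCCS}

We use the calculus of \cite{FDY12,DF12}, with a finite set $Val$ of classical values. Some restriction on classical data is necessary, since integer arithmetic alone makes bisimilarity undecidable.

\subsection{Syntax}

Terms and prefixes are given by
\begin{align*}
P&::=\nil\mid \mathsf A(\tilde e,\tilde q)\mid\pi.P\mid P+P\mid P\|P\mid P\backslash L\mid P[f]\mid\mathbf{if}\ b\ \mathbf{then}\ P,\\
\pi&::=\tau\mid c?x\mid c!e\mid\mathsf c?q\mid\mathsf c!q\mid\cE[\tilde q]\mid M[\tilde q;x].
\end{align*}
Here $c$ is a classical and $\mathsf c$ a quantum channel, $L$ is a set of channels, $f$ is a relabelling, and $\tilde q$ is a tuple of distinct quantum variables. The expressions $e$ and conditions $b$ are built from operations on $Val$ given by tables. Further, $\cE$ is a super-operator and $M=\sum_i\lambda_iE_i$ is an observable with eigenvalues $\lambda_i\in Val$ and spectral projectors $E_i$. All matrices have algebraic entries.

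The prefixes $c?x$ and $M[\tilde q;x]$ bind $x$, and $\mathsf c?q$ binds $q$. Terms are taken up to renaming of bound variables. The set of free quantum variables of $P$ is $qv(P)$, with $qv(\mathsf A(\tilde e,\tilde q))=\tilde q$. We require $q\notin qv(P)$ in $\mathsf c!q.P$, and $qv(P)\cap qv(Q)=\emptyset$ in $P\|Q$. Each constant has an equation $\mathsf A(\tilde x,\tilde q):=P$ whose body has its free variables among $\tilde x,\tilde q$. A \emph{process} is a term without free classical variables.

\begin{defn}
A process has \emph{finite control} if it uses finitely many equations, every constant in a body occurs under a prefix, and no body contains $\|$, $\backslash L$ or $[f]$. These three operators may occur freely in the process itself.
\end{defn}

\subsection{Operational semantics}

As in \cite{FDY14}, it is convenient to separate transitions from states. A \emph{family} is a finite collection $\Delta=\{(\cA_i,P_i)\}_{i\in I}$ of completely positive maps paired with processes. We identify $P$ with $\{(\id,P)\}$. Transitions $P\rto\alpha\Delta$ are generated from the axioms
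\begin{gather*}
\tau.P\rto\tau P,\qquad c?x.P\rto{c?v}P\{v/x\}\ \ (v\in Val),\qquad c!e.P\rto{c!v}P\ \ (v\text{ the value of }e),\\
\mathsf c?q.P\rto{\mathsf c?r}P\{r/q\}\ \ (r\notin qv(\mathsf c?q.P)),\qquad\mathsf c!q.P\rto{\mathsf c!q}P,\\
\cE[\tilde q].P\rto\tau\{(\cE_{\tilde q},P)\},\qquad M[\tilde q;x].P\rto\tau\{(\rho\mapsto E_{i,\tilde q}\,\rho\,E_{i,\tilde q},\ P\{\lambda_i/x\})\}_i
\end{gather*}
by the usual rules of value-passing CCS for sum, interleaving, communication, restriction, relabelling, conditionals and constants. The arguments of a constant are evaluated when it is unfolded. There is one extra side condition. Let $qbv(\mathsf c?r)=\{r\}$, and $qbv(\alpha)=\emptyset$ for all other actions. Then $P\|Q$ inherits an $\alpha$-transition of $P$ only if $qbv(\alpha)\cap qv(Q)=\emptyset$, and symmetrically.

A \emph{configuration} $\cf P\rho$ consists of a process and a state. The value of a family $\Delta$ at $\rho$ is the formal sum
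\[
\Delta(\rho)=\sum_{i:\,p_i>0}p_i\bullet\cf{P_i}{\cA_i(\rho)/p_i},\qquad p_i=\tr\cA_i(\rho).
\]
The transitions of configurations are $\cf P\rho\rto\alpha\Delta(\rho)$ for $P\rto\alpha\Delta$.

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item If $P\rto\alpha\{(\cA_i,P_i)\}_i$, then the $\cA_i$ act on $\h_{qv(P)}$, their sum is a super-operator, and $qv(P_i)\subseteq qv(P)\cup qbv(\alpha)$.
\item Transitions are preserved by finite permutations of $qVar$.
\item If $P$ has finite control, its derivatives have at most $k$ free quantum variables, for some $k$ polynomial in the size of $P$ and its equations. For finite $N\supseteq qv(P)$, only finitely many terms and transitions are reachable from $P$ by actions whose quantum variables lie in $N$. They can be computed in elementary time.
\end{enumerate}
\end{lem}
\begin{proof}
Parts (1) and (2) follow by rule induction. For (3), every derivative is assembled, using static operators that occur in $P$, from at most $|P|$ components. Each component is a subterm of $P$ or of a body, with values and quantum variables substituted for its free variables.
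\end{proof}

\subsection{Combined transitions and bisimulations}

All distributions have finite support. Following \cite{SL95,FDJY07}, we write $\cC\rto\alpha_c\mu$ if $\mu$ is a convex combination of distributions $\mu'$ with $\cC\rto\alpha\mu'$. For distributions, $\mu\rto{\hat\alpha}\nu$ means that $\nu=\sum_\cC\mu(\cC)\nu_\cC$, where $\cC\rto\alpha_c\nu_\cC$ for each $\cC$ in the support of $\mu$. For $\alpha=\tau$ the point distribution on $\cC$ is also allowed in the combination $\nu_\cC$. The weak transition $\Rto{\hat\tau}$ is the reflexive and transitive closure of $\rto{\hat\tau}$, and $\Rto{\hat\alpha}$ is $\Rto{\hat\tau}\rto{\hat\alpha}\Rto{\hat\tau}$. These relations are closed under convex combinations \cite{DF12}.

A relation $\cR$ on configurations is lifted to distributions by letting $\mu\cR\nu$ if $\mu$ and $\nu$ have a coupling supported in $\cR$. For $\kappa=\mathrm s,\mathrm c,\mathrm w$, let $\ans\kappa\alpha$ stand for $\rto\alpha$, $\rto\alpha_c$ and $\Rto{\hat\alpha}$, respectively.

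\begin{defn}\label{def:open}
A symmetric relation $\cR$ is an \emph{open $\kappa$-bisimulation} if $\cf P\rho\cR\cf Q\sigma$ implies:
\begin{enumerate}
\item $qv(P)=qv(Q)$ and $\tr_S\rho=\tr_S\sigma$, where $S=qv(P)$;
\item for every super-operator $\cE$ on $\h_{\overline S}$, if $\cf P{\cE(\rho)}\rto\alpha\mu$, then $\cf Q{\cE(\sigma)}\ans\kappa\alpha\nu$ for some $\nu$ with $\mu\cR\nu$.
\end{enumerate}
The largest one is denoted by $\asymp_\kappa$, and by $\sim$, $\sim_c$, $\approx$ for $\kappa=\mathrm s,\mathrm c,\mathrm w$. For processes, $P\asymp_\kappa Q$ means that $\cf P\rho\asymp_\kappa\cf Q\rho$ for every state $\rho$.
\end{defn}

The relations $\sim$ and $\approx$ are those of \cite{DF12,FDY14}, and they are equivalences. Clearly ${\sim}\subseteq{\sim_c}\subseteq{\approx}$.

Distribution-based bisimilarity $\approx_d$ \cite{FY15} is a symmetric relation on distributions which contains the lifting of $\approx$. It is extended to processes in the same way. We use only the following two clauses of its definition. Call a distribution \emph{consistent} if all configurations in its support weakly enable the same visible actions. If $\mu\approx_d\nu$, then:
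\begin{itemize}
\item[(D1)] whenever $\mu\rto{\hat\alpha}\mu'$, there is $\nu'$ with $\nu\Rto{\hat\alpha}\nu'$ and $\mu'\approx_d\nu'$;
\item[(D2)] if $\mu=\sum_ip_i\mu_i$ is not consistent but all the $\mu_i$ are, then $\nu\Rto{\hat\tau}\sum_ip_i\nu_i$ with $\mu_i\approx_d\nu_i$.
\end{itemize}
The lifting of $\approx$ also satisfies (D1) and (D2), with $\approx$ in place of $\approx_d$. This follows by splitting the coupling and taking convex combinations.

We shall need to replay an answer at a different state. The \emph{$\mathrm s$-plans} and \emph{$\mathrm c$-plans} of $Q$ for $\alpha$ are the families $\Theta$ with $Q\rto\alpha\Theta$. The \emph{$\mathrm w$-plans} are defined inductively:
\begin{itemize}
\item The empty family is a plan of $Q$ for every $\alpha$, and $\{(\id,Q)\}$ is a plan of $Q$ for $\tau$.
\item Let $Q\rto\beta\{(\cA_i,Q_i)\}_i$ with $\beta\in\{\tau,\alpha\}$. For each $i$ let $\{(\cB_{ij},Q_{ij})\}_j$ be a plan of $Q_i$, for $\alpha$ if $\beta=\tau$ and for $\tau$ otherwise. Then $\{(\cB_{ij}\cA_i,Q_{ij})\}_{i,j}$ is a plan of $Q$ for $\alpha$.
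\end{itemize}
An \emph{$\mathrm s$-reply} is an $\mathrm s$-plan. For $\kappa\ne\mathrm s$, a \emph{$\kappa$-reply} is the disjoint union of finitely many $\kappa$-plans $\Theta_k$, with the maps of $\Theta_k$ multiplied by $\lambda_k>0$, where $\sum_k\lambda_k=1$. By Lemma \ref{lem:basic}, the maps and processes in a reply of $Q$ for $\alpha$ involve only the qubits in $qv(Q)\cup qbv(\alpha)$.

\begin{lem}\label{lem:reply}
A probability distribution $\nu$ satisfies $\cf Q\sigma\ans\kappa\alpha\nu$ if and only if $\nu=\Theta(\sigma)$ for some $\kappa$-reply $\Theta$ of $Q$ for $\alpha$.
\end{lem}
\begin{proof}
Only $\kappa=\mathrm w$ needs an argument. The value of a plan has mass at most one. So if $\Theta(\sigma)$ has mass one, each plan in $\Theta$ has mass one at $\sigma$. Such a plan gives a weak transition, by induction on the plan and closure under convex combinations; branches of probability zero play no role.

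Conversely, use induction on the number of steps of a weak transition, and attach the steps from last to first. At each configuration, a step is a convex combination of transitions and possibly of staying put. A transition followed by a reply in each branch is again a reply: choose a plan independently in each branch and multiply the weights. Branches of probability zero receive the empty plan.
\end{proof}

\section{Eliminating the quantum environment}

The results of this section hold for all processes and all three values of $\kappa$.

\subsection{Canonical bisimulations}

\begin{defn}
For finite $S\subseteq qVar$ and positive trace-class operators $\rho,\sigma$, let
\[
K_S(\rho,\sigma)=\{(A,B): A,B\text{ are operators on }\h_S\text{ and }\tr_S(A\rho)=\tr_S(B\sigma)\}.
\]
\end{defn}

This is a linear space of dimension at most $2\cdot4^{|S|}$. The equality $\tr_S\rho=\tr_S\sigma$ in Definition \ref{def:open} says that it contains $(I,I)$.

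Let $r_S$ and $r'_S$ be the first two variables outside $S$. Fix a bijection from $\overline S$ to $\overline S\setminus\{r_S,r'_S\}$, and let $V$ be the induced unitary between the two Hilbert spaces. Define a super-operator on $\h_{\overline S}$ by
\[
\cF_S(\rho)=V\rho V^\dag\otimes|\phi\rangle\langle\phi|_{r_Sr'_S},\qquad|\phi\rangle=(|00\rangle+|11\rangle)/\sqrt2 .
\]
It makes room for a Bell pair without losing any information.\footnote{Some authors let states and super-operators involve only finitely many qubits. Under that convention, swap $r_S,r'_S$ with two qubits unused by both states under comparison, and then prepare the Bell pair. The proofs are unchanged.} For $A$ on $\h_S$ and $C$ on $\h_{r_S}$,
\begin{equation}\label{eq:fresh}
\tr_{S\cup\{r_S\}}\big((A\otimes C)\,\cF_S(\rho)\big)=V\,\tr_S(A\rho)\,V^\dag\otimes C^{T}/2 .
\end{equation}

\begin{lem}\label{lem:K}
\begin{enumerate}
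\item $K_S(\rho,\sigma)\subseteq K_S(\cE(\rho),\cE(\sigma))$ for every super-operator $\cE$ on $\h_{\overline S}$.
\item Let $T\subseteq U$ be finite, and let $\cA,\cB$ be completely positive maps on $\h_U$. If $K_U(\rho,\sigma)\subseteq K_U(\rho',\sigma')$, then $K_T(\cA(\rho),\cB(\sigma))\subseteq K_T(\cA(\rho'),\cB(\sigma'))$.
\item If $K_S(\rho,\sigma)\subseteq K_S(\rho',\sigma')$ and $U=S\cup\{r_S\}$, then $K_U(\cF_S(\rho),\cF_S(\sigma))\subseteq K_U(\rho',\sigma')$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) is immediate from \eqref{eq:dual}. By \eqref{eq:dual} and \eqref{eq:pauli}, a pair $(A,B)$ lies in $K_T(\cA(\rho),\cB(\sigma))$ if and only if
\[
\big(\cA^*(A\otimes C),\ \cB^*(B\otimes C)\big)\in K_U(\rho,\sigma)\quad\text{for all }C\in\mathcal P_{U\setminus T}.
\]
This gives (2).

For (3), write an element of $K_U(\cF_S(\rho),\cF_S(\sigma))$ as $\sum_C(A_C\otimes C,B_C\otimes C)$, where $C$ ranges over $\mathcal P_{\{r_S\}}$. The four matrices $C^T$ are linearly independent. Hence \eqref{eq:fresh} shows that each $(A_C,B_C)$ lies in $K_S(\rho,\sigma)$, and so in $K_S(\rho',\sigma')$. The displayed criterion, with identity maps and $T=S$, puts each summand in $K_U(\rho',\sigma')$.
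\end{proof}

Let $S=qv(P)$. A transition $P\rto\alpha\Delta$ is \emph{canonical} if $qbv(\alpha)\subseteq S\cup\{r_S\}$. We then put $\cF_\alpha=\cF_S$ if $qbv(\alpha)=\{r_S\}$, and $\cF_\alpha=\id$ otherwise.

\begin{defn}
A symmetric relation $\cR$ is a \emph{canonical $\kappa$-bisimulation} if $\cf P\rho\cR\cf Q\sigma$ implies clause (1) of Definition \ref{def:open} and the following. For each canonical transition $P\rto\alpha\Delta$ there is a $\kappa$-reply $\Theta$ of $Q$ for $\alpha$ with $\Delta(\cF_\alpha(\rho))\cR\Theta(\cF_\alpha(\sigma))$.
\end{defn}

\begin{thm}\label{thm:canon}
Two configurations are related by $\asymp_\kappa$ if and only if they are related by a canonical $\kappa$-bisimulation. Moreover, if $\cf P\rho\asymp_\kappa\cf Q\sigma$, $S=qv(P)$, and the states $\rho',\sigma'$ satisfy $K_S(\rho,\sigma)\subseteq K_S(\rho',\sigma')$, then $\cf P{\rho'}\asymp_\kappa\cf Q{\sigma'}$.
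\end{thm}
\begin{proof}
Every open bisimulation is canonical, by Lemma \ref{lem:reply}. Conversely, let $\cR$ be canonical. Let $\mathcal R'$ consist of the pairs $(\cf P{\rho'},\cf Q{\sigma'})$ for which there are $\rho,\sigma$ with
\[
\cf P\rho\cR\cf Q\sigma\quad\text{and}\quad K_S(\rho,\sigma)\subseteq K_S(\rho',\sigma'),\qquad S=qv(P),
\]
and of the images of these pairs under finite permutations of $qVar$. Both claims follow once we show that $\mathcal R'$ is an open $\kappa$-bisimulation.

The relation is symmetric. It satisfies clause (1) because $(I,I)\in K_S(\rho,\sigma)$. By Lemma \ref{lem:K}(1) it is closed under super-operators of the environment. In view of Lemma \ref{lem:basic}(2), it remains to answer a transition $P\rto\alpha\Delta=\{(\cA_i,P_i)\}_i$ at a pair of the displayed form, with $\cE=\id$.

We may assume that this transition is canonical. Indeed, if it inputs a variable $r\notin S\cup\{r_S\}$, we transpose $r$ and $r_S$. This fixes $P$ and $Q$, and it acts on $\rho',\sigma'$ as a super-operator of the environment.

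Put $U=S\cup qbv(\alpha)$, $\rho_0=\cF_\alpha(\rho)$ and $\sigma_0=\cF_\alpha(\sigma)$. By the hypothesis if $U=S$, and by Lemma \ref{lem:K}(3) otherwise,
\begin{equation}\label{eq:incl}
K_U(\rho_0,\sigma_0)\subseteq K_U(\rho',\sigma').
\end{equation}
Take a reply $\Theta=\{(\cB_j,Q_j)\}_j$ with $\Delta(\rho_0)\cR\Theta(\sigma_0)$. We show that the same reply works at $\sigma'$. Write
\[
p_i=\tr\cA_i(\rho_0),\quad q_j=\tr\cB_j(\sigma_0),\quad p'_i=\tr\cA_i(\rho'),\quad q'_j=\tr\cB_j(\sigma').
\]
There are weights $w_{ij}\ge0$ with row sums $p_i$ and column sums $q_j$ such that $w_{ij}>0$ implies $\cf{P_i}{\cA_i(\rho_0)/p_i}\cR\cf{Q_j}{\cB_j(\sigma_0)/q_j}$.

If $p_i=0$, then $\cA_i(\rho_0)=0$ by positivity, so $(\cA_i^*(I),0)\in K_U(\rho_0,\sigma_0)$. By \eqref{eq:incl} we get $p'_i=0$. In the same way, $q_j=0$ implies $q'_j=0$.

If $w_{ij}>0$, put $T=qv(P_i)=qv(Q_j)\subseteq U$. Lemma \ref{lem:K}(2), applied to \eqref{eq:incl} and the maps $\cA_i/p_i$ and $\cB_j/q_j$, gives
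\begin{equation}\label{eq:succ}
K_T\big(\cA_i(\rho_0)/p_i,\ \cB_j(\sigma_0)/q_j\big)\subseteq K_T\big(\cA_i(\rho')/p_i,\ \cB_j(\sigma')/q_j\big).
\end{equation}
The left side contains $(I,I)$, hence so does the right side. Taking traces yields $p'_i/p_i=q'_j/q_j$. Call this number $t_{ij}$.

Let $w'_{ij}=t_{ij}w_{ij}$ if $w_{ij}>0$, and $w'_{ij}=0$ otherwise. By the last two paragraphs, the $w'_{ij}$ have row sums $p'_i$ and column sums $q'_j$. In particular $\Theta(\sigma')$ has mass one, so $\cf Q{\sigma'}\ans\kappa\alpha\Theta(\sigma')$. If $w'_{ij}>0$, we may divide both operators on the right of \eqref{eq:succ} by $t_{ij}$ without changing the space. Therefore $\cf{P_i}{\cA_i(\rho')/p'_i}$ and $\cf{Q_j}{\cB_j(\sigma')/q'_j}$ are related by $\mathcal R'$. Thus $w'$ is the required coupling.
\end{proof}

Let $\Phi_S$ be the state in which each qubit of $S$ forms a Bell pair with a separate qubit outside $S$, and all other qubits are $|0\rangle$.

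\begin{cor}\label{cor:choi}
$P\asymp_\kappa Q$ if and only if $\cf P{\Phi_S}\asymp_\kappa\cf Q{\Phi_S}$, where $S=qv(P)$.
\end{cor}
\begin{proof}
The space $K_S(\Phi_S,\Phi_S)$ consists of the pairs $(A,A)$. It is contained in $K_S(\rho,\rho)$ for every $\rho$.
\end{proof}

\begin{exmp}
Let $U$ be a one-qubit unitary, and consider the buffers
\[
\mathsf B_1(q):=\mathsf c?r.U[r].\mathsf d!q.\mathsf B_1(r),\qquad\mathsf B_2(q):=\mathsf c?r.U[q].\mathsf d!q.\mathsf B_2(r).
\]
The first applies $U$ to a qubit when it arrives, the second just before it leaves. For every $\rho$ we have $\cf{\mathsf B_1(q)}{U_q\rho U_q^\dag}\sim\cf{\mathsf B_2(q)}\rho$. In a canonical play, the number of environment qubits involved grows without bound. Yet after each output the space $K$ is the same, namely the set of all pairs $(UAU^\dag,A)$.
\end{exmp}

\subsection{Summaries}

We now introduce coordinates in which canonical transitions are linear.

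\begin{defn}
The \emph{summary} $\bs_S(\rho_1,\rho_2)$ of two positive trace-class operators is the real vector with coordinates
\[
m_a(A)=\tr(A\rho_a),\qquad g_{ab}(A,B)=\tr\big(\tr_S(A\rho_a)\,\tr_S(B\rho_b)\big),
\]
where $a,b\in\{1,2\}$ and $A,B\in\mathcal P_S$. We extend $m_a$ linearly and $g_{ab}$ bilinearly to all Hermitian operators on $\h_S$.
\end{defn}

The dimension of a summary is $2\cdot4^{|S|}+4\cdot16^{|S|}$, whatever the environment. The summary of $(\Phi_S,\Phi_S)$ is rational: $m_a(A)=\delta_{A,I}$ and $g_{ab}(A,B)=2^{-|S|}\delta_{A,B}$. Define the cubic polynomial
\[
env(\bs)=m_2(I)^2g_{11}(I,I)-2m_1(I)m_2(I)g_{12}(I,I)+m_1(I)^2g_{22}(I,I).
\]

\begin{lem}\label{lem:summary}
\begin{enumerate}
\item For nonzero $\rho,\sigma$, we have $\tr_S\hat\rho=\tr_S\hat\sigma$ if and only if $env(\bs_S(\rho,\sigma))=0$.
\item Let $U=S\cup qbv(\alpha)\subseteq S\cup\{r_S\}$ and $T\subseteq U$. Let $\cA_1,\cA_2$ be completely positive maps on $\h_U$ with algebraic entries. One can compute a linear map $\Lambda$ with real algebraic entries such that, for all $\rho,\sigma$,
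\[
\bs_T\big(\cA_1\cF_\alpha(\rho),\ \cA_2\cF_\alpha(\sigma)\big)=\Lambda\,\bs_S(\rho,\sigma).
\]
\end{enumerate}
\end{lem}
\begin{proof}
The number $env(\bs_S(\rho,\sigma))$ is the squared Hilbert--Schmidt norm of $(\tr\sigma)\,\tr_S\rho-(\tr\rho)\,\tr_S\sigma$. This proves (1).

For (2), equation \eqref{eq:fresh} shows that $\cF_S$ produces the summary on $S\cup\{r_S\}$ given by
\[
m'_a(A\otimes C)=\tfrac12\tr(C)\,m_a(A),\qquad g'_{ab}(A\otimes C,B\otimes C')=\tfrac14\tr(CC')\,g_{ab}(A,B).
\]
Next, let $m,g$ be a summary on $U$, and put $D=U\setminus T$. By \eqref{eq:dual} and \eqref{eq:pauli}, after applying $\cA_1,\cA_2$ the summary on $T$ is
\[
m'_a(A)=m_a(\cA_a^*(A\otimes I)),\qquad g'_{ab}(A,B)=2^{-|D|}\sum_{C\in\mathcal P_D}g_{ab}\big(\cA_a^*(A\otimes C),\cA_b^*(B\otimes C)\big).
\]
Both transformations are linear.
\end{proof}

\section{Algorithms for bisimilarity between quantum processes}

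Fix finite-control processes $P_0,Q_0$. We assume $qv(P_0)=qv(Q_0)$, since otherwise they are not bisimilar. Take $k$ as in Lemma \ref{lem:basic}(3), large enough for both processes. Let $N$ consist of $qv(P_0)$ and the first $k+1$ variables. Consider the terms reachable from $P_0$ or $Q_0$ by actions over $N$, and let $\Gamma$ be the finite set of pairs $(P,Q)$ of such terms with $qv(P)=qv(Q)$. Canonical transitions and the replies to them never leave this set of terms.

We use the following notation. Let $(P,Q)\in\Gamma$ and $S=qv(P)$. Let $\{(\cA_i,P_i)\}_{i\in I}$ and $\{(\cB_j,Q_j)\}_{j\in J}$ be plans of $P$ and $Q$ for the same canonical action $\alpha$. Lemma \ref{lem:summary} provides linear forms $a_i,b_j$, and a linear map $\Lambda_{ij}$ whenever $(P_i,Q_j)\in\Gamma$, such that for $\bs=\bs_S(\rho,\sigma)$,
\[
a_i(\bs)=\tr\cA_i\cF_\alpha(\rho),\quad b_j(\bs)=\tr\cB_j\cF_\alpha(\sigma),\quad\Lambda_{ij}\bs=\bs_{qv(P_i)}\big(\cA_i\cF_\alpha(\rho),\cB_j\cF_\alpha(\sigma)\big).
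\]
The branch probabilities at $\cF_\alpha(\hat\rho)$ and $\cF_\alpha(\hat\sigma)$ are $a_i(\bs)/m_1(I)$ and $b_j(\bs)/m_2(I)$.

\subsection{Strong bisimilarity}

Let $\mathcal Z$ assign to each $(P,Q)\in\Gamma$ a set $\mathcal Z(P,Q)$ of real vectors with the coordinates of a summary on $qv(P)$. These vectors need not be summaries of actual operators.

Take canonical transitions of $P$ and $Q$ with the same action, with notation as above. We say that they \emph{match at $\bs$ in $\mathcal Z$} if the disjoint union of the two index sets has a partition in which every block $\beta$ satisfies:
\begin{itemize}
\item[(M1)] $m_2(I)\sum_{i\in\beta}a_i(\bs)=m_1(I)\sum_{j\in\beta}b_j(\bs)$;
\item[(M2)] for all $i,j\in\beta$, either $a_i(\bs)=0$, or $b_j(\bs)=0$, or $(P_i,Q_j)\in\Gamma$ and $\Lambda_{ij}\bs\in\mathcal Z(P_i,Q_j)$.
\end{itemize}
Here $i$ ranges over branches of $P$ and $j$ over branches of $Q$.

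Let $\mathcal Z_0(P,Q)$ be the whole space. Let $\mathcal Z_{n+1}(P,Q)$ be the set of $\bs\in\mathcal Z_n(P,Q)$ such that $env(\bs)=0$ and every canonical transition of either process matches some transition of the other at $\bs$ in $\mathcal Z_n$.

\begin{lem}\label{lem:correct}
Suppose $\mathcal Z_{n+1}=\mathcal Z_n$. Then for all $(P,Q)\in\Gamma$ and all nonzero positive $\rho,\sigma$,
\[
\cf P{\hat\rho}\sim\cf Q{\hat\sigma}\quad\text{if and only if}\quad\bs_{qv(P)}(\rho,\sigma)\in\mathcal Z_n(P,Q).
\]
\end{lem}
\begin{proof}
We prove ``only if'' for every $n$, by induction. Let the configurations be bisimilar, and let $\bs$ be the summary. Then $env(\bs)=0$. A canonical transition of one process has an answer from the other such that, after $\cF_\alpha$, the two distributions are related by $\sim$. Since $\sim$ is an equivalence, they give the same mass to each of its classes. Partition the branches of positive probability by the class of their target, and put the remaining branches in any block. The equality of masses is (M1). The induction hypothesis, applied to $\cA_i\cF_\alpha(\rho)$ and $\cB_j\cF_\alpha(\sigma)$, gives (M2).

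For ``if'', relate $\cf P{\hat\rho}$ and $\cf Q{\hat\sigma}$, in both directions, whenever $\bs_{qv(P)}(\rho,\sigma)\in\mathcal Z_n(P,Q)$. As $\mathcal Z_n=\mathcal Z_{n+1}$, we have $env(\bs)=0$, and every canonical transition has a match in $\mathcal Z_n$. Let $p_i,q_j$ be the branch probabilities of two matching transitions. By (M1), each block $\beta$ has the same mass $u_\beta$ on both sides. Put $w_{ij}=p_iq_j/u_\beta$ if $i,j\in\beta$ and $u_\beta>0$, and $w_{ij}=0$ otherwise. This is a coupling, and by (M2) it is supported in our relation. The relation is therefore a canonical $\mathrm s$-bisimulation, and Theorem \ref{thm:canon} applies.
\end{proof}

\begin{lem}\label{lem:chain}
There is a number $h$, elementary in the size of the input, with the following property. Each $\mathcal Z_n(\gamma)$, $\gamma\in\Gamma$, is the real zero set of a finite set $G_n(\gamma)$ of polynomials of degree at most $h^n$, and $G_n(\gamma)\subseteq G_{n+1}(\gamma)$. These sets can be computed in time elementary in $n$ and the input. Moreover, $\mathcal Z_{n+1}=\mathcal Z_n$ for some $n$ that is at most Ackermannian in the size of the input.
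\end{lem}
\begin{proof}
Take $G_0(\gamma)=\emptyset$. The definition of $\mathcal Z_{n+1}(\gamma)$ uses only finite conjunctions and disjunctions of two kinds of conditions: equations of degree at most three, and conditions $\Lambda\bs\in\mathcal Z_n(\gamma')$ with $\Lambda$ linear. A conjunction is represented by the union of the sets of polynomials, a disjunction by their products, and falsity by the constant $1$. Linear substitution does not raise degrees. The Boolean formula is independent of $n$ and has elementary size. This gives $h$, the sets $G_n(\gamma)$ and the time bound.

Regard all the polynomials as elements of $\mathbb R[x_1,\dots,x_d]$, where $d$ is the largest dimension of a summary. Fix a monomial order that refines degree. Let $\mathcal I_n(\gamma)$ be the ideal generated by $G_n(\gamma)$.

Whenever $\mathcal Z_{n+1}\ne\mathcal Z_n$, there are $\gamma_n\in\Gamma$ and $f\in G_{n+1}(\gamma_n)$ such that $f$ does not vanish on $\mathcal Z_n(\gamma_n)$. Hence $f\notin\mathcal I_n(\gamma_n)$. Cancel leading terms of $f$ against elements of $\mathcal I_n(\gamma_n)$ for as long as possible. We obtain a nonzero $f_n\in\mathcal I_{n+1}(\gamma_n)$, of degree at most $h^{n+1}$, whose leading monomial is not the leading monomial of any element of $\mathcal I_n(\gamma_n)$.

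If $n<n'$ and $\gamma_n=\gamma_{n'}$, then $f_n\in\mathcal I_{n'}(\gamma_{n'})$. So the leading monomial of $f_n$ does not divide that of $f_{n'}$. Append the unit vector indexed by $\gamma_n$ to the exponent vector of the leading monomial of $f_n$. Up to the first $n$ with $\mathcal Z_{n+1}=\mathcal Z_n$, these vectors form a bad sequence in $\mathbb N^{d+|\Gamma|}$ whose $n$-th entry has norm at most $h^{n+1}$. Fact \ref{fact:dickson} bounds its length.
\end{proof}

\begin{thm}\label{thm:strong}
Given finite-control processes $P_0,Q_0$ with $qv(P_0)=qv(Q_0)=S$, one can compute in Ackermannian time a finite set $G$ of polynomials such that, for all states $\rho,\sigma$,
\[
\cf{P_0}\rho\sim\cf{Q_0}\sigma\quad\text{if and only if}\quad f(\bs_S(\rho,\sigma))=0\text{ for all }f\in G.
\]
In particular, the problem whether $P_0\sim Q_0$ is in \ACK.
\end{thm}
\begin{proof}
Compute $G_0,G_1,\dots$ until $\mathcal Z_{n+1}=\mathcal Z_n$. This equality can be tested in the existential theory of the reals. Output $G=G_n(P_0,Q_0)$. Lemmas \ref{lem:correct} and \ref{lem:chain} give correctness and the time bound. By Corollary \ref{cor:choi}, it then suffices to evaluate $G$ at the rational vector $\bs_S(\Phi_S,\Phi_S)$.
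\end{proof}

\subsection{Probabilistic and weak bisimilarity}

\begin{thm}\label{thm:upper}
On finite-control processes, $\sim_c$ is in $\Pi^0_1$ and $\approx$ is in $\Sigma^1_1$.
\end{thm}
\begin{proof}
Let $\kappa\in\{\mathrm c,\mathrm w\}$. A \emph{position} is a triple $(P,Q,\bs)$, where $(P,Q)\in\Gamma$ and $\bs$ is a vector of real algebraic numbers with $m_1(I),m_2(I)>0$. Positions are finite objects. A \emph{challenge} is a canonical transition of $P$ or of $Q$. We describe the first case, with branches $i$; the second is symmetric.

An \emph{answer} consists of finitely many distinct $\kappa$-plans $\Theta_1,\dots,\Theta_t$ of $Q$ for the same action, and a set $E$ of pairs $(i,j)$. Here $j$ ranges over the branches of all these plans, and $k(j)$ is the index of the plan containing $j$. We require that $(P_i,Q_j)\in\Gamma$ and $a_i(\bs),b_j(\bs)>0$ for $(i,j)\in E$. We also require that the linear system
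\[
\sum_k\lambda_k=1,\qquad\sum_jw_{ij}=\frac{a_i(\bs)}{m_1(I)},\qquad\sum_iw_{ij}=\lambda_{k(j)}\frac{b_j(\bs)}{m_2(I)},\qquad w_{ij}=0\text{ for }(i,j)\notin E
\]
has a nonnegative solution. Being an answer is decidable. The \emph{successors} of the answer are the positions $(P_i,Q_j,\Lambda_{ij}\bs)$ with $(i,j)\in E$. They do not depend on the solution.

Call a set of positions \emph{safe} if at each of its members $env(\bs)=0$ and every challenge has an answer with all its successors in the set. The positions $(P,Q,\bs_{qv(P)}(\rho,\sigma))$ with $\cf P{\hat\rho}\asymp_\kappa\cf Q{\hat\sigma}$ form a safe set, by Lemma \ref{lem:reply}. Conversely, a safe set gives a canonical $\kappa$-bisimulation: relate $\cf P{\hat\rho}$ and $\cf Q{\hat\sigma}$, in both directions, whenever $(P,Q,\bs_{qv(P)}(\rho,\sigma))$ belongs to it. By Theorem \ref{thm:canon} and Corollary \ref{cor:choi}, $P_0\asymp_\kappa Q_0$ holds if and only if $(P_0,Q_0,\bs_S(\Phi_S,\Phi_S))$ belongs to a safe set.

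Safety is an arithmetical property of a set, so this condition is $\Sigma^1_1$. For $\kappa=\mathrm c$, each challenge has finitely many answers, and they can be computed. By K\"onig's lemma, a position then lies in a safe set if and only if, for every $n$, the defender can keep $env(\bs)=0$ and answer all challenges for $n$ rounds. This condition is $\Pi^0_1$.
\end{proof}

\section{Hardness of bisimilarity between quantum processes}

The lower bounds use neither parallel composition nor quantum communication. We first define a small language of checks on quantum states and translate it into pairs of processes.

\subsection{Checkers}

Fix a tuple $\tilde q$ of qubits, and let $\xi$ range over density operators on $\h_{\tilde q}$. A \emph{checker} is a finite set of nodes $\ell$, each of one of the six forms below. Let $(W_\ell)_\ell$ be the greatest family of sets of density operators such that $\xi\in W_\ell$ implies the condition shown.
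\begin{center}
\begin{tabular}{ll}
$\nd{and}(\ell_1,\dots,\ell_m)$ & $\xi\in W_{\ell_i}$ for all $i$ (here $m\ge0$)\\
$\nd{or}(\ell_1,\ell_2)$ & $\xi\in W_{\ell_1}\cup W_{\ell_2}$\\
$\nd{do}(\cE,\ell')$ & $\cE(\xi)\in W_{\ell'}$\\
$\nd{zero}(M)$ & $\tr(M\xi)=0$\\
$\nd{mid}$ & $\tr(Z\xi)$ lies weakly between $\tr(X\xi)$ and $\tr(Y\xi)$\\
$\nd{guess}(\mathfrak E,\ell')$ & some finite sequence of maps from $\mathfrak E$ takes $\xi$ into $W_{\ell'}$
\end{tabular}
\end{center}
Here $M$ is a traceless observable with eigenvalues $\pm1$, and $\mathfrak E$ is a finite set of super-operators. The node $\nd{mid}$ is used only with one qubit. We write $\nd{fail}$ for a node that sets all qubits to $|0\rangle$ and then requires $\nd{zero}(Z)$ of the first qubit; its set $W$ is empty.

A checker has a start node $\nd{do}(Set,\ell_0)$, where $Set$ maps every density operator to a fixed $\xi_0$. It \emph{accepts} if $\xi_0\in W_{\ell_0}$. Let $\mathfrak A$ be the set of all super-operators occurring in the checker, including $Set$. A density operator is \emph{reachable} if it is obtained from $\xi_0$ by maps from $\mathfrak A$.

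Each node $\ell$ is translated into two constants $\sL_\ell,\sR_\ell$. All constants have the parameter $\tilde q$, and all operations act on $\tilde q$; we omit it from the notation. The prefixes $a,a_i,b,b'$ are outputs of a fixed value on distinct classical channels, and $o$ is a further channel. Let $\Stop:=\nil$, and let $T_M$ be the term $M[\tilde q;x].o!x.\Stop$. The super-operator $\cD$ maps every density operator to the maximally mixed state. The equations are:
\[
\begin{array}{lll}
&\sL_\ell&\sR_\ell\\[2pt]
\nd{and}&\sum_ia_i.\sL_{\ell_i}&\sum_ia_i.\sR_{\ell_i}\\[2pt]
\nd{or}&a.(b.\sL_{\ell_1}+b'.\sL_{\ell_2})+a.(b.\sR_{\ell_1}+b'.\sR_{\ell_2})\quad&a.(b.\sL_{\ell_1}+b'.\sR_{\ell_2})+a.(b.\sR_{\ell_1}+b'.\sL_{\ell_2})\\[2pt]
\nd{do}&a.\cE.\sL_{\ell'}&a.\cE.\sR_{\ell'}\\[2pt]
\nd{zero}&a.\cD.T_M&a.\tau.T_M\\[2pt]
\nd{mid}&a.(T_X+T_Y)&a.(T_X+T_Y+T_Z)\\[2pt]
\nd{guess}&a.\sH_\ell+a.b.\sG_\ell&a.\sH_\ell
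\end{array}
\]
where, in the last line,
\[
\sH_\ell:=\sum_{\cE\in\mathfrak E}\cE.\sH_\ell+\tau.(b.\sG_\ell+b.\sR_{\ell'}),\qquad\sG_\ell:=\sum_{\cE\in\mathfrak A}\cE.\sG_\ell+\tau.\sL_{\ell'}.
\]
Let $\sL$ and $\sR$ be the constants of the start node. They have finite control.

Every derivative of $\sL$ or $\sR$ has exactly the free variables $\tilde q$. After the initial $Set$, the state has the form $\xi\otimes\eta$, with the same $\eta$ on both sides. The environment can change only $\eta$, and no transition depends on $\eta$. We therefore write $\cf P\xi$ for $\cf P{\xi\otimes\eta}$.

\begin{lem}\label{lem:complete}
If the checker accepts, then $\sL\approx\sR$. If in addition it has no $\nd{guess}$ node, then $\sL\sim_c\sR$. If it has no $\nd{mid}$ node either, then $\sL\sim\sR$.
\end{lem}
\begin{proof}
We list the pairs of a symmetric relation, for all $\eta$. It contains the identity. It contains $(\cf\sL\rho,\cf\sR\rho)$ and $(\cf{Set.\sL_{\ell_0}}\rho,\cf{Set.\sR_{\ell_0}}\rho)$ for all states $\rho$. It relates $\cf P\xi$ and $\cf P{\xi'}$ for all $\xi,\xi'$ when $P$ is $\Stop$ or $o!v.\Stop$. For every node $\ell$ and every reachable $\xi\in W_\ell$, it contains $(\cf{\sL_\ell}\xi,\cf{\sR_\ell}\xi)$ and the further pairs described below.

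For $\nd{and}$, no further pairs are needed. For $\nd{do}$, add the pair reached by $a$.

For $\nd{or}$, suppose $\xi\in W_{\ell_1}$; the other case is symmetric. Pair each $a$-derivative of $\sL_\ell$ with the $a$-derivative of $\sR_\ell$ that has the same $b'$-summand. In such a pair, $b'$ leads to identical configurations, and $b$ leads to $\sL_{\ell_1}$ and $\sR_{\ell_1}$ at $\xi$.

For $\nd{zero}$, add the pairs reached by $a$ and by $a\tau$. Both measurements then have two equally likely outcomes.

For $\nd{mid}$, add the pair reached by $a$. The outcome distribution of $T_Z$ is a convex combination of those of $T_X$ and $T_Y$, so a combined transition answers it.

For $\nd{guess}$, choose $\xi'\in W_{\ell'}$ obtained from $\xi$ by maps from $\mathfrak E$, and add the pair
\[
\cf{b.\sG_\ell}\xi,\qquad\cf{b.\sG_\ell+b.\sR_{\ell'}}{\xi'}.
\]
Moves to $\sH_\ell$ are copied. The move of $\sL_\ell$ to $b.\sG_\ell$ is answered by a weak move of $\sR_\ell$, through $\sH_\ell$, to the second member of this pair. Now $\sG_\ell$ can move silently from any density operator to any reachable one, because $Set\in\mathfrak A$. So in the added pair, a $b$-move of either side to $\sG_\ell$ is answered by reaching the identical configuration. The $b$-move to $\cf{\sR_{\ell'}}{\xi'}$ is answered by reaching $\cf{\sL_{\ell'}}{\xi'}$.

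Combined transitions were used only for $\nd{mid}$, and weak transitions only for $\nd{guess}$.
\end{proof}

\begin{lem}\label{lem:soundstrong}
If the checker has no $\nd{guess}$ node and $\sL\sim_c\sR$, then it accepts.
\end{lem}
\begin{proof}
Fix $\eta$. It suffices to show that the sets $\{\xi:\cf{\sL_\ell}\xi\sim_c\cf{\sR_\ell}\xi\}$ satisfy the conditions defining $W$. This is immediate for $\nd{and}$ and $\nd{do}$.

For $\nd{or}$, the move to $b.\sL_{\ell_1}+b'.\sL_{\ell_2}$ is answered by a mixture of the two $a$-derivatives of $\sR_\ell$. At least one of them is bisimilar to it at $\xi$. Following $b'$ in the first case and $b$ in the second gives the condition.

For $\nd{zero}$ and $\nd{mid}$, note that configurations with terms $o!1.\Stop$ and $o!(-1).\Stop$ are never bisimilar. So a measurement must be answered with the same outcome distribution. This forces $\tr(M\xi)=0$ for $\nd{zero}$. For $\nd{mid}$ it forces $\tr(Z\xi)$ to be a convex combination of $\tr(X\xi)$ and $\tr(Y\xi)$.
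\end{proof}

\begin{lem}\label{lem:soundweak}
Suppose the checker has no $\nd{or}$ or $\nd{mid}$ node. It accepts in each of the following cases:
\begin{enumerate}
\item $\sL\approx\sR$;
\item $\sL\approx_d\sR$, and $\tr(M\xi)\ge0$ for every node $\nd{zero}(M)$ and every reachable $\xi$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\equiv$ be the lifting of $\approx$ in case (1), and $\approx_d$ in case (2). It satisfies (D1) and (D2). Call a distribution \emph{stable} if no configuration in its support has a $\tau$-transition. By (D1), if one of two related distributions is stable, the other may perform any $\tau$-steps and the two remain related. We refer to this as \emph{draining}. The constants $\sL_\ell$ and $\sR_\ell$ have no $\tau$-transitions.

Fix $\eta$. For a distribution $\nu$ of density operators, write $\cf P\nu$ for the corresponding distribution of configurations. Call $\nu$ \emph{good at $\ell$} if its support consists of reachable operators and $\cf{\sL_\ell}\mu\equiv\cf{\sR_\ell}\nu$ for some $\mu$. The point distribution on $\xi_0$ is good at the start node. So it suffices to show that the unions of the supports of the good distributions satisfy the conditions defining $W$. Let $\nu$ be good at $\ell$, with witness $\mu$.

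For $\nd{and}$, the move $a_i$ shows that $\nu$ is good at $\ell_i$.

For $\nd{do}$, let the left side perform $a$ and then $\cE$. It is now stable. Drain the right side to $\sR_{\ell'}$. Then the image of $\nu$ under $\cE$ is good at $\ell'$.

For $\nd{guess}$, let the left side move to the stable distribution $\cf{b.\sG_\ell}\mu$. The answer is supported on the terms $\sH_\ell$ and $b.\sG_\ell+b.\sR_{\ell'}$. Drain it to some $\cf{b.\sG_\ell+b.\sR_{\ell'}}{\nu'}$. Every $\xi$ in the support of $\nu$ is taken into the support of $\nu'$ by some sequence of maps from $\mathfrak E$. Next let the right side move to the stable distribution $\cf{\sR_{\ell'}}{\nu'}$. The answer is supported on the terms $\sG_\ell$ and $\sL_{\ell'}$. Drain it to $\sL_{\ell'}$. Thus $\nu'$ is good at $\ell'$.

For $\nd{zero}(M)$, let the left side perform $a$, then $\cD$, then the measurement, and drain the right side. Both sides are now stable and supported on the terms $o!(\pm1).\Stop$. On the left, each of the two terms has probability $1/2$. By (D2), the right side splits into two halves related to these two parts. By (D1), the halves can output $1$ and $-1$, respectively, with certainty. Hence
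\[
\sum_\xi\nu(\xi)\,\tr(M\xi)=0 .
\]
In case (2) all summands are nonnegative, so each is zero. In case (1), the coupling shows that the point distribution on each $\xi$ in the support of $\nu$ is itself good at $\ell$. The same equation then gives $\tr(M\xi)=0$.
\end{proof}

\subsection{Strong and strong probabilistic bisimilarity}

\begin{thm}\label{thm:ackhard}
On finite-control processes, $\sim$ is \ACK-hard.
\end{thm}
\begin{proof}
Take a reset machine with $k$ counters and a target control state. Use $k$ qubits. Let $U$ be the real rotation through the angle $\theta$ with $\cos\theta=3/5$ and $\sin\theta=4/5$. Encode the counter values $(n_1,\dots,n_k)$ by $\bigotimes_jU^{n_j}|0\rangle$. The expectation of $X$ on qubit $j$ is then $\sin(2n_j\theta)$. The number $(3+4i)/5$ is not an algebraic integer, hence not a root of unity. So this expectation vanishes exactly when $n_j=0$.

The checker has a node $\ell_p$ for each control state $p$. For the target it is $\nd{fail}$. For any other $p$ it is the $\nd{and}$ of the following nodes, one for each rule leading from $p$ to some $p'$:
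\[
\begin{array}{ll}
\text{increment }j:&\nd{do}(U_j,\ell_{p'}),\\
\text{reset }j:&\nd{do}(\text{set qubit }j\text{ to }|0\rangle,\ell_{p'}),\\
\text{decrement }j:&\nd{or}\big(\nd{zero}(X_j),\ \nd{do}(U_j^{-1},\ell_{p'})\big).
\end{array}
\]
Let $\ell_0$ be the node of the initial control state, and let $\xi_0$ encode the zero vector.

If the target is unreachable, the encodings of the reachable machine configurations, extended to the auxiliary nodes in the obvious way, satisfy the conditions defining $W$. So the checker accepts. Conversely, if it accepts, then along every run the encoding of the current counters lies in the set $W$ of the current node. Indeed, a decrement is executed only when the first disjunct is false. So no run reaches the target.

By Lemmas \ref{lem:complete} and \ref{lem:soundstrong}, $\sL\sim\sR$ if and only if the target is unreachable. The theorem follows from Fact \ref{fact:hard}(1), as \ACK{} is closed under complement.
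\end{proof}

\begin{thm}\label{thm:pihard}
On finite-control processes with one qubit, $\sim_c$ is $\Pi^0_1$-hard.
\end{thm}
\begin{proof}
Take a deterministic two-counter machine. Encode the counter values $(m,n)$ by any Bloch vector $\varepsilon(2^m,2^n,1)$ with $\varepsilon>0$, and start from $(\frac12,\frac12,\frac12)$. Write $[\lambda_1,\lambda_2,\lambda_3]$ for the map that scales the three coordinates by these factors. All such maps used below are super-operators by Lemma \ref{lem:bloch}.

The halting instruction becomes $\nd{fail}$. An instruction that increments the first counter and jumps to $p'$ becomes $\nd{do}([\frac12,\frac14,\frac14],\ell_{p'})$. An instruction that jumps to $p'$ if the first counter is zero, and otherwise decrements it and jumps to $p''$, becomes
\[
\nd{or}\Big(\nd{and}\big(\nd{zero}(\tfrac{X-Z}{\sqrt2}),\ \ell_{p'}\big),\ \ \nd{and}\big(\nd{do}([\tfrac14,0,\tfrac12],\nd{mid}),\ \nd{do}([\tfrac18,\tfrac14,\tfrac14],\ell_{p''})\big)\Big).
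\]
For the second counter, exchange the first two coordinates.

The increment and decrement maps act correctly on encodings, replacing $\varepsilon$ by $\varepsilon/4$. The $\nd{zero}$ test holds exactly when $m=0$. The $\nd{mid}$ test holds exactly when $\varepsilon/2\le\varepsilon2^m/4$, that is, when $m\ge1$. Hence the checker accepts if and only if the machine runs forever. Now apply Lemmas \ref{lem:complete} and \ref{lem:soundstrong} and Fact \ref{fact:hard}(2).
\end{proof}

\subsection{Weak bisimilarity}

\begin{thm}\label{thm:sigmahard}
On finite-control processes with one qubit, $\approx$ is $\Sigma^1_1$-hard. On those with two qubits, every relation between $\approx$ and $\approx_d$ is $\Sigma^1_1$-hard.
\end{thm}
\begin{proof}
Take an instance $(u_1,v_1),\dots,(u_n,v_n)$ of the problem in Fact \ref{fact:hard}(3). For a word $u=d_1\cdots d_m$ over $\{1,2\}$, let $[u]$ be the decimal number $0.d_m\cdots d_1$. The map $u\mapsto[u]$ is injective, $0\le[u]<1/4$, and $[uu']=10^{-|u'|}[u]+[u']$.

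Use $k$ qubits, where $k\in\{1,2\}$. Let $\xi(u,v)$ be the $k$-th tensor power of the state with Bloch vector $([u],0,[v])$. For nonempty words $u',v'$, let $\cE_{u',v'}$ be the $k$-th tensor power of the map
\[
(x,y,z)\mapsto\big(10^{-|u'|}x+[u'],\ 0,\ 10^{-|v'|}z+[v']\big).
\]
It is a super-operator by Lemma \ref{lem:bloch}, and it takes $\xi(u,v)$ to $\xi(uu',vv')$. Let $M=((X-Z)/\sqrt2)^{\otimes k}$. Then
\[
\tr(M\xi(u,v))=\big(([u]-[v])/\sqrt2\big)^k .
\]
This vanishes exactly when $u=v$, and it is nonnegative if $k=2$.

Let $\xi_0$ encode the pair of empty words, and take the checker
\begin{gather*}
\ell_0=\nd{guess}(\{\cE_{u_i,v_i}:1\le i\le n\},\ell_1),\qquad\ell_1=\nd{do}(\cE_{u_1,v_1},\ell_2),\qquad\ell_2=\nd{and}(\ell_0,\ell_3),\\
\ell_3=\nd{guess}(\{\cE_{u',v'}:1\le|u'|,|v'|\le2\},\ell_4),\qquad\ell_4=\nd{zero}(M).
\end{gather*}
All reachable operators have the form $\xi(u,v)$.

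We claim that $\xi(u,v)\in W_{\ell_3}$ if and only if one of $u,v$ is a prefix of the other. This is necessary for the two words to have a common extension. Conversely, if $v=uw$, choose a word $t$ with $|t|=|w|$. In $|w|$ steps, append $wt$ to $u$ two letters at a time and $t$ to $v$ one letter at a time. The case $u=vw$ is symmetric.

It follows that the checker accepts if and only if there is an infinite sequence of indices, cut into finite segments that each end with the index $1$, such that at every cut one of the two words built so far is a prefix of the other. All $u_i,v_i$ are nonempty, so this holds exactly when the instance has a recurrent solution.

If there is a solution, then $\sL\approx\sR$ by Lemma \ref{lem:complete}. If there is none, Lemma \ref{lem:soundweak} gives $\sL\not\approx\sR$ for $k=1$, and $\sL\not\approx_d\sR$ for $k=2$.
\end{proof}

Theorem \ref{thm:main} now follows from Theorems \ref{thm:strong}, \ref{thm:upper}, \ref{thm:ackhard}, \ref{thm:pihard} and \ref{thm:sigmahard}.

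\begin{cor}
No proof system with a recursively enumerable set of theorems is sound and complete for any of $\sim_c$, $\approx$ and $\approx_d$ on finite-control processes. The same holds for the rooted version of $\approx$, in which an initial $\tau$-move must be answered by at least one $\tau$-move.
\end{cor}
\begin{proof}
A $\Pi^0_1$-hard or $\Sigma^1_1$-hard set is not recursively enumerable. The processes $\sL$ and $\sR$ have no initial $\tau$-moves, so rootedness makes no difference for them.
\end{proof}

\section{Conclusions and further work}

We have located the three standard bisimilarities of finite-control qCCS exactly. The unbounded quantum environment turns out to be harmless: one Bell pair per input and a summary of bounded dimension capture all of its power. The difficulty lies in the quantum state held by the process. If an answer must be a single transition, only polynomial equations on that state can be tested, and bisimilarity is decidable. Convex combinations allow inequalities to be tested, and silent loops allow unbounded guessing. Each of these makes bisimilarity undecidable with a single qubit.

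Several questions remain. For $\approx_d$ we have proved only a lower bound. Our results do not cover the branching bisimilarity of \cite{WYL24} or the scheduled bisimilarity of \cite{CGLT26}. The latter restricts nondeterminism to physically admissible choices, and it would be interesting to know whether the method of Section 4 decides it for all finite-control processes. Finally, the proof of Theorem \ref{thm:ackhard} uses an unbounded number of qubits and resets them repeatedly. The exact complexity of $\sim$ for a fixed number of qubits is open.

\end{document}
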